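# Envy-Freeness up to Any Two Small Goods

Claude

*Autonomous unpublished manuscript*

## Abstract

For additive valuations and arbitrarily many agents, there is no constant $k$ for which allocations that are envy-free up to any $k$ goods (EF$k$X) are known to exist. We prove that $k=2$ suffices when the goods are small. If no good is worth more than an inverse polynomial fraction (in the number $n$ of agents) of any agent's total value, then a complete, exact EF2X allocation exists and can be computed in polynomial time. Nothing else is assumed about the valuations. Replacing EF2X by EFX in this statement is equivalent to the full EFX conjecture for additive valuations. We then remove the assumption on the goods. Every additive instance has a complete allocation in which all envy disappears after deleting any two goods that lie outside one exceptional set, whose size is polynomial in $n$.

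## 1 Introduction

We study how far envy can be limited when indivisible goods are divided among agents with additive valuations. The main target in this area is *envy-freeness up to any good* (EFX) [11]: an agent's envy for a bundle must vanish whichever good is deleted from it.

Amanatidis, Birmpas and Markakis [3] compared EFX with three other fairness notions. They singled out the existence of exact EFX and of exact pairwise maximin share allocations as open problems. The second problem now has a negative answer [7, 9, 15]. EFX allocations can also fail to exist for submodular valuations [1]. For additive valuations they exist for three agents [12], and the question is open from four agents on.

A natural intermediate goal is EF$k$X, where any $k$ goods may be deleted [2]. For arbitrarily many agents, its existence is open for every constant $k$ [4]. The obstacle is that the deleted goods may be worthless to the envious agent, and then she must not be envious at all. This obstacle remains when all goods are tiny. Tiny goods make it easy to achieve very little envy, but very little envy is still a violation.

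**Contribution.** We obtain exact guarantees with $k=2$ for any number of agents, without discarding any good.

- Call a good *large* if some agent values it above a fixed inverse polynomial (in $n$) fraction of her total value. If the large goods together are worth at most a $1/(n+1)$ fraction of the total to every agent, then an EF2X allocation exists and can be found in polynomial time (Theorem 3.1).
- The same statement for EFX is equivalent to the existence of EFX allocations in all additive instances (Proposition 3.7). So the constant $2$ cannot be improved without settling that problem.
- Every additive instance has an allocation that satisfies the EF2X condition for all pairs of goods outside one set of size polynomial in $n$ (Theorem 4.1). In particular, it is EF$k$X with $k$ polynomial in $n$.

Our polynomials have high degree, and we have not tried to optimize them. We do not settle EF2X for all instances.

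The proofs split the agents into clusters. Members of a cluster have almost identical values for the goods it holds, apart from some goods collected in a single bundle. Agents in different clusters prefer their own bundles by a definite margin. Each cluster then runs envy-cycle elimination from both ends of a sorted list of goods, which leaves the special bundle unenvied and uses up only a small part of the margin.

**Related Work.** EF2X allocations are known to exist for four agents [6]. For any number of agents, they are known for restricted additive valuations [2] and for instances in which any two agents share at most one relevant good [19, 20]. For general additive valuations the published guarantees are approximate: $1/\sqrt2$-EFX [18] and $\frac{k+1}{k+2}$-EF$k$X for $k\ge2$ [10]. The latter factor was recently improved to $(\sqrt{4k^2+1}-1)/(2k)$ [4].

Closest to Theorem 3.1 are the results of Gorantla et al. [16] and Gagushin et al. [14], who obtain envy-free allocations when every good has many copies. They require distinct valuations, and the number of copies depends on how dissimilar the valuations are. Our threshold depends only on $n$, and almost identical agents are the main case we have to handle.

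We borrow several ideas. Envy-cycle elimination is due to Lipton et al. [21], and running it in decreasing order of value comes from [8, 22]. Minimal envied subsets come from Chaudhury et al. [13], and the removal of envy by payments from [5, 17]. Fractional allocations that are strictly envy-free except within groups of like-minded agents were used by Zeng and Psomas [23].

## 2 Preliminaries

There are $n\ge2$ agents and a finite set $M$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$. An *allocation* is a partition $(A_1,\dots,A_n)$ of all of $M$. Throughout, we write
$$\nu=\frac1{100n}.$$

### 2.1 Fairness Concepts

**Definition 2.1.** An allocation is *EF$k$X* if $v_i(A_i)\ge v_i(A_j\setminus D)$ for all $i,j$ and all $D\subseteq A_j$ with $|D|=k$. It is *EF$k$X outside* $L\subseteq M$ if this holds whenever $D\cap L=\emptyset$. EFX is the case $k=1$.

The deleted goods may have value zero, so this is the stronger of the two common variants.

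**Example 1.** Two identical agents share $2r+1$ goods of value $1$ and four goods of value $0$. If each receives two of the worthless goods, the allocation is not EF2X, however large $r$ is. It is EFX if one agent receives $r+1$ valuable goods and the other receives everything else. Thus worthless goods should be concentrated in an unenvied bundle. With more agents, these goods may be valuable to somebody else, who may then envy that bundle.

### 2.2 Two Standard Tools

The *envy graph* has an arc from $i$ to $j$ when $i$ strictly prefers $j$'s bundle to her own. *Eliminating envy cycles* means repeatedly letting each agent on a cycle take her successor's bundle. This lowers nobody's utility and ends, in polynomial time, with an acyclic graph.

**Lemma 2.2** (cf. [5, 17]). *Let $(a_{ij})$ be a real $n\times n$ matrix and $\sigma$ a permutation with $a_{ij}\le a_{i\sigma(i)}+\eta$ for all $i,j$. There are a permutation $\pi$ and numbers $s_j\in[0,(n-1)\eta]$ with $a_{i\pi(i)}+s_{\pi(i)}\ge a_{ij}+s_j$ for all $i,j$.*

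*Proof.* Let $\pi$ be a maximum-weight assignment. By linear programming duality, some $s\ge0$ satisfies the inequalities. Choose one of minimum sum, so that $\min_j s_j=0$.

Suppose the sorted values $s_j$ have a gap larger than $\eta$, and let $H$ be the set of indices above it. Each $i$ with $\sigma(i)\in H$ has $a_{i\sigma(i)}+s_{\sigma(i)}>a_{ij}+s_j$ for all $j\notin H$. Hence these are exactly the $i$ with $\pi(i)\in H$. We can therefore lower $s$ slightly on $H$, a contradiction. ∎

## 3 EF2X Allocations of Small Goods

Call a good $g$ *large* if $v_i(g)>\nu^{81}v_i(M)$ for some agent $i$.

**Theorem 3.1.** *Suppose the set $E$ of large goods satisfies $v_i(E)\le v_i(M)/(n+1)$ for all $i$. Then an EF2X allocation exists. For rational values it can be computed in polynomial time.*

We first treat agents with almost identical values, and then reduce the general case to this one.

### 3.1 Almost Identical Values

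**Lemma 3.2.** *Let $q\le n$ agents hold disjoint bundles $A_1,\dots,A_q$, with $v_i(A_j)\le v_i(A_i)+\xi$ for all $i,j$. Let $G_j\subseteq A_j$ and $G=\bigcup_jG_j$. Suppose there are additive weights $w:G\to(0,\xi]$ such that*
$$w(g)\le v_i(g)\le(1+\nu^5)w(g)\quad\text{for all } i \text{ and } g\in G,\qquad w(G_j)\ge\nu^{-5}\xi\quad\text{for all } j.$$
*Then we can move goods of $G$ of total weight at most $\nu^{-5}\xi/2$ between the bundles, and reassign the bundles to the agents, so that:*

- *nobody envies bundle $1$;*
- *nobody envies any other bundle after any two goods of $G$ are deleted from it.*

*Proof.* Put $\varepsilon=\nu^5$ and $\tau=\nu^{-4}\xi$. Then $w(G_j)\ge100n\tau$ and $\varepsilon\tau=\nu\xi$.

*Stage 1: choosing a reserve.* We build a reserve $T\subseteq G$ in rounds, and stop as soon as $w(T)\ge\tau$. A good is *processed* once it is put in $T$ or set aside. In each round, let $b$ be the least weight of an unprocessed good. Let $P$ be the set of unprocessed goods of weight at most $1.05b$.

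- If $|P|\le2n$, put one good of weight $b$ in $T$ and call it *isolated*. Set aside the rest of $P$.
- Otherwise, each agent names her two least valuable unprocessed goods, her *guards* for this round. Different agents may name the same goods. Set aside all guards. Put the remaining goods of $P$ in $T$ one at a time, lightest first.

Each round adds weight at least $b$ to $T$. It sets aside at most $2n$ goods, each of weight at most $1.1b$. So $\tau\le w(T)\le2\tau$, and the goods set aside weigh at most $5n\tau$. Every unprocessed good is at least as heavy as every good of $T$.

*Stage 2: rebalancing.* Remove $T$ from the bundles and move the goods set aside to bundle $1$. The average net loss of weight per bundle is $\lambda=w(T)/q$.

From each bundle whose loss is below $\lambda$, take unprocessed goods until its loss reaches $\lambda$. The goods taken weigh at most $w(T)+5n\tau+n\xi\le7n\tau$. Return them one at a time to bundles whose loss exceeds $\lambda$. All losses now lie in $[\lambda-\xi,\lambda+(n-1)\xi]$.

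The displaced goods weigh at most $13n\tau$, and no other goods will be moved. The change in a bundle's value differs from the change in its weight by at most $13n\tau\varepsilon=0.13\xi$. So the resulting bundles $D_j$ satisfy
$$v_i(D_j)\le v_i(D_i)+2n\xi.$$

*Stage 3: distributing the reserve from both ends.* While $T$ has an untouched good, eliminate envy cycles. Then choose, among the unenvied bundles, one that has received the least weight in this stage.

- If it is not bundle $1$, give it the heaviest untouched good.
- If it is bundle $1$ and it contains half of a good, give it the other half. If it contains no half good, give it one half of the lightest untouched good.

We claim that every bundle receives something. At any moment, let $a_j$ be the weight received by bundle $j$, and let agent $i$ hold bundle $\pi(i)$. The total utility has risen by at least $\sum_ja_j$, and $\varepsilon\sum_ja_j\le\xi$. Hence
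$$\sum_i\big(v_i(D_{\pi(i)})-v_i(D_i)\big)\ge-\xi .$$
Each term is at most $2n\xi$, so each is at least $-2n(n-1)\xi-\xi$. Thus $v_i(D_j)\le v_i(D_{\pi(i)})+(2n^2+1)\xi$ for all $i,j$.

It follows that $a_j\le a_{j'}+3n^2\xi$ whenever the holder of bundle $j$ envies bundle $j'$. Following envy arcs backwards from a bundle that has received nothing leads to an unenvied bundle with $a_j\le3n^3\xi$. If some bundle never received anything, we would therefore distribute weight at most $4n^4\xi<\tau-\xi$. This proves the claim.

When no untouched good remains, eliminate envy cycles. If bundle $1$ is now the only unenvied bundle and contains a half good, give it the other half and eliminate cycles again.

*Stage 4: finishing.* Let $B_j$ denote the bundles, and fix $t_i$ to be the current utility of agent $i$. For $j\ne1$, let $h_j$ be the last good added to $B_j$. It is a lightest good of $B_j\cap G$, and $v_i(B_j\setminus\{h_j\})\le t_i$ for all $i$. So for every pair $D\subseteq B_j\cap G$,
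$$v_i(B_j\setminus D)\le t_i-(1-\varepsilon)w(h_j).\tag{1}$$

If bundle $1$ is the only unenvied bundle, all goods are whole and we are done. Otherwise, let $s\ne1$ be an unenvied bundle. Let agent $d$ hold bundle $1$, and let $g$ be the good of which bundle $1$ last received a half. Scale so that $w(g)=1$. Without that last half, bundle $1$ is worth at most $t_i$ to each $i$. Every good of $G$ in the other bundles has weight at least $1$.

*Case 1: bundle $1$ contains only half of $g$.* Give all of $g$ to bundle $s$. Then (1) holds with $h_s=g$. Agent $d$ loses at most $0.51$, which (1) covers. Nobody else loses, and nobody envies bundle $1$.

*Case 2: bundle $1$ contains all of $g$, and $g$ is isolated.* Again move $g$ to bundle $s$. As in Case 1, only $d$ needs checking. She loses $v_d(g)\le1+\varepsilon$. All other goods of $G$ outside bundle $1$ have weight above $1.05$, so (1) covers her loss for $j\ne s$. She values $B_s$ at no more than $t_d+v_d(g)$, and any two goods of $B_s\cap G$ at no less than $2v_d(g)$.

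*Case 3: bundle $1$ contains all of $g$, and $g$ is not isolated.* Let $x,x'$ be the guards of $d$ from the round in which $g$ entered $T$, with $v_d(x')\le v_d(x)$. Both lie in bundle $1$ and have weight in $[0.95,1+\varepsilon]$. Every good of $G$ outside bundle $1$ was unprocessed when that round began, so $d$ values it at least as much as $x$. The same is true of $g$.

Move $x$ to bundle $s$ and set $h_s=x$. Call $j\neq 1$ *critical* if $w(h_j)\le1.05$. In particular, $s$ is critical. Among the goods $h_j$ with $j$ critical, let $h$ be the most valuable to $d$. Exchange $h$ with $x'$, which becomes the last good of that bundle. We still have $v_i(B_j\setminus\{h_j\})\le t_i$ for all $i$ and all $j\ne1$.

Agent $d$ now has utility
$$t_d+v_d(h)-v_d(x)-v_d(x')\ \ge\ t_d-(1+\varepsilon).$$
For noncritical bundles, (1) covers this loss. In a critical bundle, $v_d(h_j)\le v_d(h)$, and any two goods of $G$ are worth at least $v_d(x)+v_d(x')$ to her. So $d$ is satisfied.

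Every other agent $i$ has utility at least $t_i-0.11$, which (1) covers for noncritical bundles. After two deletions, she values a critical bundle at no more than $t_i+1.06-1.9$. She values bundle $1$ at no more than $t_i+0.51+1.06-1.9=t_i-0.33$. So she is satisfied too. ∎

### 3.2 Separating the Agents into Clusters

We state the reduction in a form that will also serve in Section 4. A *fractional bundle* is a vector in $[0,1]^M$, valued linearly. We identify sets with their indicator vectors and compare vectors coordinatewise.

**Definition 3.3.** A *configuration* consists of:

- disjoint, possibly empty sets $L_1,\dots,L_n\subseteq M$, called *cores*;
- fractional bundles $y_1,\dots,y_n$ with $\sum_jy_j\le C$, where $C=M\setminus\bigcup_jL_j$;
- a permutation $\sigma$, meaning that agent $i$ holds $B_{\sigma(i)}$, where $B_j=L_j+y_j$.

Its *spare* is $F=C-\sum_jy_j$. We require that $v_i(F)>0$ for all $i$, and that each good of $C$ has positive value to someone. The configuration is

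- *$\eta$-fair* if $v_i(B_j)\le v_i(B_{\sigma(i)})+\eta\, v_i(F)$ for all $i,j$, and *envy-free* if it is $0$-fair;
- *fine* if $v_i(g)\le\nu^{80}v_i(F)$ for all $i$ and $g\in C$;
- *stable* if it is envy-free and has the following property. Suppose that replacing $\sigma$ by $\pi$ gives a $\nu^6$-fair configuration, and that $0\le J\le y_{\pi(c)}$ and $v_c(J)\le\nu^6v_c(F)$ for some agent $c$. Then $v_i(J)\le\nu^{-9}v_i(F)$ for all $i$.

Stability says that goods of negligible value to a possible holder are not enormously valuable to anyone, relative to the spare.

**Lemma 3.4.** *Given a fine stable configuration, put $\xi=\nu^{77}$. After rescaling the valuations, there are a partition of the agents into clusters, a set $Z\subseteq C$, and an allocation $(A_1,\dots,A_n)$ of the following form. Each $A_j$ consists of one core and a set $G_j\subseteq C\setminus Z$, except that the bundle with core $L_1$ also contains $Z$. Moreover:*

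1. *$v_i(A_j)\le v_i(A_i)+\xi$ for all $i,j$, and $v_i(A_j)\le v_i(A_i)-\nu^{53}$ if $i,j$ are in different clusters.*
2. *$v_i(G_i)\ge\nu$, and $v_i(g)\le\xi$ for all $g\in C$.*
3. *Let $g\in G_j$ and let $i$ be in the cluster of $j$. Then $v_i(g)>0$, and $v_l(g)\le\nu^{-18}v_i(g)$ for every agent $l$. If $l$ is in the same cluster, then $v_l(g)\le(1+\nu^5)v_i(g)$.*

*Proof.* Define prices on $C$ by $p(g)=\sum_iv_i(g)/v_i(F)$. Then $p(F)=n$ and $0<p(g)\le n\nu^{80}$. Rescale each $v_i$ so that
$$\max\{v_i(x):0\le x\le F,\ p(x)\le1/2\}=1 .$$
Since $v_i(x)\le v_i(F)p(x)$ and $F/(2n)$ is feasible, we have $2\le v_i(F)\le2n$. Put $r_i(g)=v_i(g)/p(g)$. Then $r_i(g)\le2n$ and $\max_ir_i(g)\ge2/n$. Also $v_i(g)\le2n\nu^{80}\le\xi$.

*Clusters.* Call a number $t\ge\nu^{17}$ a *cut* of $g$ if $|t-r_i(g)|\ge\nu^{23}$ for all $i$. Every interval of length $\nu^{22}$ in $[\nu^{17},\infty)$ contains a cut. So the smallest cut $\theta_g$ is at most $2\nu^{17}$. Agent $i$ *accepts* $g$ if $r_i(g)>\theta_g$. Every good is accepted by someone.

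Two agents *agree* on $g$ if no cut lies between their ratios. This is an equivalence relation. If they agree and one accepts $g$, then both do, and their ratios differ by at most $\nu^{22}$. Hence property 3 holds as long as each $G_j$ consists of goods that $j$ accepts and on which her cluster agrees.

Start with singleton clusters and $Z=\emptyset$. Whenever the goods outside $Z$ on which two clusters disagree have total price at most $\nu^{27}$, merge the two clusters and add those goods to $Z$. Members of a cluster always agree outside $Z$.

At the end, choose for each pair of clusters a set of goods outside $Z$ on which they disagree, with price in $[\nu^{27},2\nu^{27}]$. Let $Q$ be the union of these sets. Then
$$p(Z\cup Q)\le n^2\nu^{27},\qquad v_i(Z\cup Q)\le2n^3\nu^{27}\le\nu^{24}.$$
Let $F'$ and $y'_j$ be $F$ and $y_j$ with the goods of $Z\cup Q$ deleted.

*Money.* Let $S_i$ maximize $v_i(x)$ subject to $0\le x\le F'$ and $p(x)\le1/2$. Put $u_i=v_i(S_i)$, so that $1-2n^3\nu^{27}\le u_i\le1$. Paying agent $i$ an amount $a$ of *money* means giving her $aS_i$. Since $v_i(S_j)\le u_i$, nobody values another agent's money above the same amount of her own.

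The bundle $S_i$ uses only goods that $i$ accepts. Otherwise, optimality would force it to contain all of $F'$ on goods of ratio above $2\nu^{17}$. That would give $v_i(F')\le1+2n\nu^{17}$, whereas $v_i(F')\ge2-\nu^{24}$.

For every cut $t\le2n$ of $g$ we have $|tu_i-t|\le\nu^{23}/2$. Therefore
$$r_i(g)-tu_i\ \text{ has the sign of }\ r_i(g)-t,\quad\text{and}\quad |r_i(g)-tu_i|\ge\nu^{23}/2.\tag{2}$$

We now build a fractional allocation as a sum of three envy-free parts.

*Part 1: the old bundles.* Let $B'_j=L_j+y'_j$, with $Z$ added when $j=1$. We allow the holder of a bundle to sell goods for money. Put $\theta(J)=\sum_gJ(g)\theta_gp(g)$ and
$$a_{ij}=\max\big\{v_i(B'_j-J)/u_i+\theta(J):\ 0\le J\le y'_j,\ p(J)\le\nu^{-10}\big\}.$$
Here $\theta(J)\le2\nu^7$, so
$$-\nu^{24}\le u_ia_{ij}-v_i(B_j)\le2\nu^7+\nu^{24}.$$
Thus $a_{ij}\le a_{i\sigma(i)}+3\nu^7$. Lemma 2.2 gives $\pi$ and $s_j\le3(n-1)\nu^7$. The same estimates give $v_i(B_j)\le v_i(B_{\pi(i)})+3n\nu^7$. So replacing $\sigma$ by $\pi$ in the original configuration is $\nu^6$-fair.

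Let $J_i$ be the part of $y'_{\pi(i)}$ that $i$ does not accept. We claim that $p(J_i)\le\nu^{-10}$. If not, scale it down to a bundle $J$ of price $\nu^{-10}$. Then $v_i(J)\le2\nu^7$, while some $l$ has $v_l(J)/v_l(F)\ge\nu^{-10}/n>\nu^{-9}$. This contradicts stability.

By (2), $J_i$ attains the maximum defining $a_{i\pi(i)}$. Give agent $i$ the bundle $B'_{\pi(i)}-J_i$ and an amount $\theta(J_i)+s_{\pi(i)}\le3n\nu^7$ of money. She values this at $u_i(a_{i\pi(i)}+s_{\pi(i)})$. She values what $l$ receives at no more than $u_i(a_{i\pi(l)}+s_{\pi(l)})$. So this part is envy-free.

*Part 2: the margins.* An *offer* $(g,x,t)$, where $t\le2n$ is a cut of $g$, gives a fraction $x$ of $g$ to each agent with $r_i(g)>t$. It gives money $x\,t\,p(g)$ to every other agent. By (2), each offer is envy-free. Two agents on opposite sides of $t$ each prefer their own outcome by at least $x\,p(g)\nu^{23}/2$.

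For each pair of clusters and each good $g$ in its chosen set, make the offer $(g,n^{-3},t)$, where $t$ is a cut separating the two clusters. These offers use at most half of each good of $Q$ and pay each agent at most $2\nu^{27}$. Between agents of different clusters they create a margin of at least $\nu^{50}/(2n^3)\ge2\nu^{53}$.

*Part 3: the remainder.* Less than $1/4$ of a unit of money has been paid in total. So the unallocated remainder $Y_0$ satisfies $Y_0\ge\frac34F'$. It comes from $F'$, $Q$ and the $J_i$, so $p(Y_0)\le2n\nu^{-10}$.

Let $c_g$ be the number of agents accepting $g$. For $0\le Y\le Y_0$, consider the offers $(g,Y(g)/c_g,\theta_g)$ for all $g\in C\setminus Z$. They hand out exactly $Y$, together with amounts $m_i(Y)$ of money. These amounts are linear in $Y$, and $\sum_im_i(Y)\le4n^2\nu^7\le1/4$. Hence
$$Y\longmapsto Y_0-\sum_im_i(Y)S_i$$
maps the box $\{Y:F'/2\le Y\le Y_0\}$ into itself. By Brouwer's theorem it has a fixed point. Making the offers for that $Y$ uses up exactly $Y_0$.

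We now have a complete, envy-free fractional allocation with margin $2\nu^{53}$ between clusters. Within $C\setminus Z$, agent $i$ holds only goods she accepts. From Part 3 she holds at least $S_i/(2n)$, which is worth at least $1/(4n)$ to her.

*Rounding.* Consider the complete fractional allocations of $C\setminus Z$ that use only the present agent–good pairs and preserve each agent's value for each bundle. They form a polytope defined by $|C\setminus Z|+n^2$ equations. At a vertex, at most $n^2$ goods are therefore split. Give each split good to one of its holders. Every value changes by at most $2n^3\nu^{80}\le\xi/2$, and properties 1–3 follow. ∎

**Proposition 3.5.** *If there is a fine stable configuration, then there is an allocation that is EF2X outside $L_2\cup\dots\cup L_n$.*

*Proof.* Take the allocation of Lemma 3.4. Apply Lemma 3.2 to each cluster, with $w(g)$ the least value of $g$ to a member of that cluster. In the cluster holding $L_1\cup Z$, let that bundle be bundle $1$. This settles all comparisons within clusters.

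By property 3, the goods moved in one cluster are worth at most $\nu^{-18}\nu^{-5}\xi=\nu^{54}$ to any agent. Every bundle keeps at least two goods of $C\setminus Z$, so envy within a cluster is at most $2\xi$. Comparing an agent's final bundle with what became of her old one shows that she loses at most $\nu^{54}+2\xi$. Her value for any bundle of another cluster rises by at most $\nu^{54}$. Since $2\nu^{54}+2\xi<\nu^{53}$, there is no envy between clusters. ∎

*Proof of Theorem 3.1.* If all valuations are zero, there is nothing to prove. Otherwise, replace each zero valuation by a copy of a nonzero one.

Let $L_1$ consist of $E$ and the goods that nobody values, and let the other cores be empty. Put $x=\max_iv_i(E)/v_i(C)$, so that $x\le1/n$. Give $L_1$ to an agent attaining the maximum, and give $xC$ to every other agent. This configuration is envy-free. Its spare satisfies $F\ge C/n$, so $v_i(F)\ge v_i(M)/(n+1)$ and the configuration is fine. It is stable because $v_i(J)\le v_i(C)\le n\,v_i(F)$ for every $J\le C$. Proposition 3.5 gives an EF2X allocation.

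The construction uses sorting, fractional knapsack problems, one assignment problem, envy-cycle elimination and three linear programs. The linear programs find the payments of Lemma 2.2, the fixed point of the affine map, and the vertex used for rounding. All of this takes polynomial time. ∎

**Corollary 3.6.** *If every good comes in at least $\nu^{-81}$ identical copies, then an EF2X allocation exists, for all additive valuations and any number of types of goods.*

The next observation shows that, for EFX, small goods are as hard as the general case.

**Proposition 3.7.** *Fix $n$. If every $n$-agent additive instance without large goods has an EFX allocation, then so does every $n$-agent additive instance.*

*Proof.* Scale a given instance so that $v_i(M)<1$ for all $i$. Add $Rn$ goods of value $1$ to everyone, where $R=\nu^{-81}$. The new instance has no large goods, so it has an EFX allocation.

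If the new goods were divided unequally, one agent would have at least $R+1$ of them and another at most $R-1$. The second would envy the first even after one new good is deleted. Hence everyone has exactly $R$ new goods. Removing them leaves an EFX allocation of the original instance. ∎

## 4 Arbitrary Additive Instances

**Theorem 4.1.** *Every additive instance has an allocation that is EF2X outside a set of at most $16n^3\nu^{-80}=O(n^{83})$ goods.*

We may assume that all values are positive. Indeed, add $\epsilon$ to every value and let $\epsilon\to0$. Some allocation and exceptional set recur infinitely often, and the required inequalities hold in the limit.

Put $K=4\nu^{-80}$. We may also assume $|M|>4n^3K$, since otherwise $M$ itself can be the exceptional set. Define three disjoint sets:

- $X_0$ is the union, over all agents, of their $2nK$ most valuable goods;
- $X_1$ is the union of their $2nK$ most valuable goods outside $X_0$;
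- $X_2$ is the union of their $n^2K$ most valuable goods outside $X_0\cup X_1$.

Let $X=X_0\cup X_1\cup X_2$, so that $|X|\le3n^3K$. Let $\delta_i=\max_{g\notin X}v_i(g)$.

We first try to give all of $X$ to one agent. If this fails, the failure yields the structure needed for a fine stable configuration. The first lemma adapts the argument of [13].

**Lemma 4.2.** *At least one of the following holds.*

*(a) Some allocation is EF2X outside a set of fewer than $|X|+n$ goods.*

*(b) The valuations can be rescaled so that $v_i(X)\le1$ for all $i$, and so that for every agent $z$ there are disjoint sets $A_j\subseteq M\setminus X$, for $j\ne z$, with*
$$v_j(A_j)\ge1-\delta_j,\qquad v_i(A_j)\le1+\delta_i\ \text{ for all } i,\qquad \max_{j\ne z}v_z(A_j)\ge1-\delta_z .$$

*Proof.* Consider the partial allocations in which some agent $o$ holds exactly $X$, and nobody envies a proper subset of any bundle other than $X$. Giving $X$ to one agent and nothing to the rest is such an allocation. Choose one, $(A_1,\dots,A_n)$, that maximizes the sum of the utilities $t_i$. If fewer than $n$ goods are unallocated, give them to $o$. Then (a) holds, with her bundle as the exceptional set.

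Otherwise, choose distinct unallocated goods $g_s$ for the unenvied agents $s\ne o$. Agent $s$ prefers $A_s\cup\{g_s\}$ to her bundle. So this set has an inclusion-minimal subset $A'_s$ that some agent $c(s)$ strictly prefers to her own bundle. Add the arcs $c(s)\to s$ to the envy graph.

Suppose the resulting graph has a cycle, possibly a loop. Let each agent on it take her successor's bundle, using $A'_s$ on an added arc. By minimality, the result is again an allocation of the required kind. Its sum of utilities is larger, a contradiction.

So the graph is acyclic, and every vertex other than $o$ has an incoming arc. It follows that $o$ is unenvied and that every agent is reachable from $o$. In particular $t_i\ge v_i(X)>0$, and we rescale so that $t_i=1$.

For $j\ne o$ we have $v_i(A_j)\le1+\delta_i$, and every arc $i\to j$ satisfies $v_i(A_j)\ge1-\delta_i$. For $z=o$, the present bundles satisfy (b), since $o$ has an outgoing arc. For $z\ne o$, take a path from $o$ to $z$ and let each agent on it other than $z$ take her successor's bundle. The old bundle of $z$ gives the last inequality. ∎

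In case (b), a fraction $x$ of $A_j$ is worth about $x$ to its owner and at most about $x$ to anyone else. We can therefore sell the goods of $X$ and take these fractions as payment. The payments form the spare.

For a configuration, write
$$\Gamma_{ij}=v_i(F)+v_i(B_{\sigma(i)})-v_i(B_j).$$

**Lemma 4.3.** *In case (b) there is a $\nu^6$-fair configuration with cores contained in $X$ such that, for all $i$,*
$$v_i(g)\le2v_i(F)/K\ \text{ for } g\in C,\qquad v_i(L_j)\le6n\,\Gamma_{ij}\ \text{ for } j\ge3 .$$

*Proof.* Let $\Delta_i$ be the largest value to $i$ of a good outside $X_0\cup X_1$. Then $v_i(X_0)$ and $v_i(X_1)$ are both at least $2nK\Delta_i$. Hence $nK\Delta_i\le1/4$.

*Selling $X_0$ and $X_1$.* Apply Lemma 2.2 to the agents' values for the $n$ sets $X_0,X_1,\emptyset,\dots,\emptyset$. Charge $\max_ls_l-s_j$ for the $j$th set. Everyone weakly prefers her own set and payment to anyone else's. Some set is free, so nobody pays more than her value.

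*Selling goods of $X_2$.* Initially all agents are *active*. In round $r$, choose an active agent and an unsold good of $X_2$ that maximize her value for the good, and call this value $f_r$. This agent *leads* the round and buys the good for $f_r$. Then each previously retired agent in turn buys her favorite unsold good of $X_2$ for $f_r$, if she values it at $f_r$ or more. An agent *retires* after leading $K$ rounds. There are $nK$ rounds, each with at most $n$ sales, and the prices $f_r$ are nonincreasing.

Suppose $i$ retires in round $\rho$, and put $e_i=f_\rho$. She pays at least $Ke_i$ in total. When round $\rho$ begins, every unsold good of $X_2$ is worth at most $e_i$ to her, and one of her $n^2K$ favorites is among them. Hence $\delta_i\le e_i\le\Delta_i$.

By the *surplus* of a purchase we mean its value to $i$ minus its price. Up to round $\rho$, her own purchases have surplus $0$ and all others have surplus at most $0$. For $r\ge\rho$, let $\phi_r\ge0$ be her own surplus in round $r$. Every good left after round $r$ is worth at most $\phi_r+f_r$ to her. So another agent's outcome in round $r+1$ has surplus at most $\phi_r+f_r-f_{r+1}$.

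For now, index the cores by their owners. Let $L_j$ be everything agent $j$ buys in the two sales, and let $P_j\le v_j(L_j)\le1$ be her total payment. Summing over the rounds and adding the first sale gives
$$v_i(L_j)-P_j\le v_i(L_i)-P_i+e_i.\tag{3}$$

*The configuration.* Let $z$ be an agent with the largest payment. Take the sets $A_j$ from (b), and put $A_z=\emptyset$. Let $x_j=P_z-P_j\in[0,1]$ and $y_j=x_jA_j$. The spare contains $(1-x_j)A_j$ for each $j$, and
$$1-x_j\ge P_j\ge Ke_j,\qquad 1-x_j\ge1-P_z\ge v_z(X\setminus L_z)\ge Ke_z .$$
The last step holds because $L_z$ is disjoint from $X_0$ or from $X_1$.

Since $\delta_i\le1/2$, we get $v_i(F)\ge Ke_i/2$ for every $i$, including $z$. Every good of $C$ is worth at most $e_i$ to $i$, which gives the first bound. By (3) and (b), the envy of $i$ is at most $e_i+2\delta_i\le6v_i(F)/K$. So the configuration is $\nu^6$-fair, and $v_i(F)\le2\Gamma_{ij}$.

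For the second bound, let $L_j$ contain neither $X_0$ nor $X_1$. If $P_z\le1/2$, then $v_i(F)\ge1/4$, so $v_i(L_j)\le1\le8\Gamma_{ij}$.

Suppose instead that $P_z>1/2$. Since $P_j\le nK\Delta_j\le1/4$, we have $x_j\ge P_j$. Put $\alpha=v_i(A_j)$ and write
$$v_i(L_j)=\big(v_i(L_j)-P_j\big)+P_j\alpha+P_j(1-\alpha).$$
Each purchase from $X_2$ has surplus at most $e_i$, so the first term is at most $nKe_i\le2n\,v_i(F)$. The second is at most $(1-x_j)\alpha\le v_i(F)$. By (3), $v_i(B_i)-v_i(B_j)\ge x_j(1-\alpha)-2e_i$, so the third is at most $\Gamma_{ij}$. The sum is at most $(4n+3)\Gamma_{ij}\le6n\Gamma_{ij}$.

Finally, renumber the cores so that $X_0\subseteq L_1$ and $X_1\subseteq L_2$. ∎

It remains to make the configuration stable. The bound on $v_i(L_j)$ lets us average configurations as long as they agree on who holds $L_1$ and $L_2$.

**Lemma 4.4.** *Given a $\nu^6$-fair configuration with $v_i(L_j)\le6n\Gamma_{ij}$ for all $i$ and $j\ge3$, there is a stable configuration with the same cores whose spare is worth at least half as much to every agent.*

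*Proof.* Put $\eta=\nu^6$ and $\omega=\nu^8$.

We *repair* a $2\eta$-fair configuration by applying Lemma 2.2 to $a_{ij}=v_i(B_j)/v_i(F)$, adding $s_jF$ to $y_j$, and using the new permutation. The result is envy-free. No utility falls, each bundle gains at most $2n\eta F$, and the spare loses at most $2n^2\eta F$. Since $v_i(F)\le2\Gamma_{ij}$, each of the quantities $v_i(F)$ and $\Gamma_{ij}$ is multiplied by at least $1-6n^2\eta$.

We repair the given configuration and then make a sequence of *moves*, each followed by a repair. Every move will produce a $2\eta$-fair configuration and multiply these quantities by at least $1-2\eta$. As $n^6\eta=10^{-12}$, during the first $3n^4$ moves
$$\text{no } v_i(F)\text{ or }\Gamma_{ij}\text{ falls below half of any of its earlier values.}\tag{4}$$
We will see that the process ends within this many moves.

Let $\kappa_i$ be the largest value to $i$ of a core $L_j$, $j\ge3$, that she has held after any repair so far, or $0$ if there is none. When $i$ holds $L_j$, we have $\Gamma_{ij}=v_i(F)$. So (4) gives
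$$v_i(L_j)\le12n\Gamma_{ij}\ \ (j\ge3),\qquad \kappa_i\le24n\,v_i(F).\tag{5}$$

The current *type* consists of the holders of $L_1$ and $L_2$ and the vector $\kappa$. Each $\kappa_i$ increases at most $n-2$ times, so at most $n^4$ types occur.

The *class* of a type consists of all envy-free configurations with the given cores, with those holders of $L_1$ and $L_2$, and in which every other agent $i$ values her core at no more than $\kappa_i$. The current configuration always belongs to the class of the current type. Let $U_i$ be the supremum of $v_i(F)$ over the class.

*Mixing move.* Suppose no mixing move has yet been made for the current type. For each agent $r$, choose a configuration in its class whose spare $F^r$ satisfies $v_r(F^r)\ge U_r/2$. Each agent keeps her core. Her fractional bundle becomes $1-n\omega$ times her current one, plus $\omega$ times her fractional bundle in each of the $n$ chosen configurations. The spare becomes $(1-n\omega)F+\omega\sum_rF^r$.

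Fix $i$ and $j$, and let $\mu=v_i(B_{\sigma(i)})-v_i(B_j)\ge0$ be the current margin. In a chosen configuration, replace everyone's core by her current one. This lowers $i$'s utility by at most $\kappa_i$. It raises her value for the bundle of the current holder of $L_j$ by at most $v_i(L_j)$ if $j\ge3$, and not at all otherwise. By (5) and $v_i(F)\le\Gamma_{ij}$, the new margin is at least
$$(1-n\omega)\mu-36n^2\omega\,\Gamma_{ij}\ \ge\ \mu-\eta\Gamma_{ij}\ \ge\ -\eta\,v_i(F).$$
The spare loses at most a fraction $n\omega\le\eta$, so the move has the promised properties. By (4), at all later times
$$v_i(F)\ge\omega U_i/4\quad\text{for all } i,\tag{6}$$
where $U_i$ refers to this type.

*Release move.* Suppose the current type has been mixed but the configuration is not stable. Let $\pi$, $c$, $J$ and $i$ witness this. Switch to $\pi$ and move $J$ into the spare. Each agent $l$ loses at most $2\eta\,v_l(F)$, no bundle gains value, and the spare grows. So this move also has the promised properties.

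After the repair, agent $i$ values the spare at least $\nu^{-9}/2>4/\omega$ times as much as before the move. By (6), this exceeds $U_i$ for every type mixed so far. Hence the new type has not been mixed, and the next move is a mixing move.

There are at most $n^4$ mixing moves, so the process stops after at most $2n^4$ moves. It can stop only at a stable configuration, and (4) gives the bound on the spare. ∎

*Proof of Theorem 4.1.* In case (a) of Lemma 4.2 we are done, since $|X|+n\le4n^3K$. In case (b), Lemmas 4.3 and 4.4 give a stable configuration with cores contained in $X$. It satisfies $v_i(g)\le4v_i(F)/K=\nu^{80}v_i(F)$ for all $g\in C$, so it is fine. Proposition 3.5 gives an allocation that is EF2X outside $X$. ∎

**Corollary 4.5.** *Every additive instance has an EF$k$X allocation with $k=16n^3\nu^{-80}+2$.*

*Proof.* Any $k$ goods include two outside the exceptional set. ∎

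## 5 Discussion

When goods are small, envy can always be removed by deleting any two goods, for any number of agents and however similar their valuations are. By Proposition 3.7, doing the same with one good is exactly the additive EFX problem. In arbitrary instances, only polynomially many goods have to be exempted from the EF2X condition.

The main open problem is to remove the exceptional set. Theorem 4.1 says nothing when the number of goods is below its bound, so this appears to need different ideas. A first step would be to prove Theorem 3.1 when each good is worth at most a small absolute constant times the proportional share $v_i(M)/n$.

Two further questions concern the allocations themselves. Theorem 4.1 is existential, and we do not know how to carry out Lemma 4.2 in polynomial time. Our allocations also need not be envy-free up to one good, and it would be interesting to obtain that property together with Corollary 4.5.
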